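\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\loc}{\mathrm{loc}}

\title{Absence of embedded eigenvalues for Neumann horns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Neumann Laplacian on horns, which are unbounded Euclidean domains whose width tends to zero at infinity. By work of Davies and Simon, a symmetric horn has infinitely many eigenvalues embedded in its continuous spectrum. We show that without symmetry there are typically none. If a planar horn narrows monotonically and its center line is not perpendicular to its end wall, then for all but countably many aspect ratios there is no embedded eigenvalue at any energy and the continuous spectrum is purely absolutely continuous. The same holds for even functions on symmetric horns and for axisymmetric functions on horns of revolution. Horns which are monotone only near infinity lose all their embedded eigenvalues after an arbitrarily small deformation.

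The proof follows a hypothetical eigenvalue branch to the thin limit. There its eigenfunctions become large on the end wall, while an exact identity expressing the absence of radiation keeps them bounded.
\end{abstract}

\maketitle

\section{Introduction}

Whether waves in an unbounded domain leave every bounded region depends on the point spectrum of the Laplacian. Outside a compact obstacle with connected complement, positive eigenvalues are excluded by Rellich's theorem. When infinity is one-dimensional they can occur. Familiar examples are the trapped modes of symmetric acoustic waveguides \cite{ELV} and the cusp forms of arithmetic hyperbolic surfaces. Such eigenvalues lie in the continuous spectrum and are expected to be unstable, but it is usually difficult to show that a given family of geometries has none.

This paper treats the question for Euclidean horns with Neumann boundary conditions. Only the transversally constant mode propagates to infinity in a horn. Each of the other modes is turned back where the horn becomes too narrow for it, so there are infinitely many candidates for trapped states. We prove that, in the absence of symmetry, they typically all radiate. We begin by recalling what symmetry does.

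\subsection{Symmetric horns}
Let $a,b\in C^2([0,\infty))$ and $h=b-a$. For $t>0$ put
\[
\Omega_t=\{(x,y)\in\R^2 : x>0,\ t\,a(x)<y<t\,b(x)\},
\]
and let $H_t\ge0$ be the Neumann Laplacian on $\Omega_t$, with form domain $H^1(\Omega_t)$. We assume that, for some $\delta>0$,
\begin{equation}\label{e:planar}
h>0,\qquad \lim_{x\to\infty}h=0,\qquad |a'|+|b'|=O(x^{-1-\delta}),\qquad a'',b''\in L^\infty,\qquad (h'/h)'\in L^1 .
\end{equation}
Set $E_*=\lim_{x\to\infty}(h'/2h)^2$. The spectrum of $H_t$ contains $[E_*,\infty)$ (see Remark \ref{r:spec}), and we call an eigenvalue \emph{embedded} if it is greater than $E_*$.

Suppose that $a=-b$. A function which is odd in $y$ has mean zero on each vertical segment, so $\int|u|^2dy\le (th/\pi)^2\int|\partial_yu|^2dy$. Since $h\to0$, the odd part of $H_t$ has compact resolvent. Hence $H_t$ has infinitely many embedded eigenvalues for every $t$, as in \cite{DS}.

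This argument says nothing about even functions, or about horns with $a\ne-b$. As far as we know, it has been an open question whether embedded eigenvalues must be present in those cases, even for the regions $\{x>1,\ 0<y<t/x\}$.

\subsection{Monotone horns}
Our first result answers this question.

\begin{thm}\label{t:intro1}
Assume \eqref{e:planar}, and that $h'<0$ on $[0,\infty)$. The following hold for all $t>0$ outside a countable set.
\begin{enumerate}
\item If $a'(0)+b'(0)\ne0$, then $H_t$ has no embedded eigenvalue, and its spectrum in $(E_*,\infty)$ is purely absolutely continuous.
\item If $a=-b$, then the same is true of the restriction of $H_t$ to functions even in $y$. In particular, every eigenfunction with an embedded eigenvalue is odd.
\end{enumerate}
\end{thm}

The hypothesis in (1) says that the center line of the horn is not perpendicular to the wall $x=0$. By the preceding subsection it cannot simply be dropped. Theorem \ref{t:main} is a more general version, valid in all dimensions.

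\subsubsection{Power law and exponential horns}
Let $a=\alpha_1f$ and $b=\alpha_2f$, where $\alpha_1<\alpha_2$ are constants. Theorem \ref{t:intro1} applies to $f=(1+x)^{-p}$ with $p>0$, and to $f=\exp(-(1+x)^p)$ with $0<p\le1$. For these horns the dichotomy is complete. If $\alpha_1+\alpha_2=0$, there are infinitely many embedded eigenvalues for every $t$. Otherwise there are none for all but countably many $t$. For instance, the Neumann Laplacian on $\{x>1,\ 0<y<t/x\}$ has purely absolutely continuous spectrum $[0,\infty)$ for all but countably many $t$.

\subsubsection{Horns of revolution}\label{s:rev}
Let $h$ be as in Theorem \ref{t:intro1} and consider $\{(x,y)\in\R\times\R^n: x>0,\ |y|<t\,h(x)\}$. For all but countably many $t$, no axisymmetric Neumann eigenfunction has an eigenvalue greater than $\lim(nh'/2h)^2$. In particular Gabriel's horn $\{x>1,\ |y|<t/x\}\subset\R^3$ has no nonconstant axisymmetric eigenfunction for such $t$.

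\subsection{General horns and wave decay}
Now suppose only that $h'<0$ for large $x$. By changing $(a,b)$ on a compact interval we can obtain a pair $(a_1,b_1)$ which satisfies the hypotheses of Theorem \ref{t:intro1}(1). Fix any such pair.

\begin{thm}\label{t:intro2}
Assume \eqref{e:planar}, and let $(a_s,b_s)=(1-s)(a,b)+s(a_1,b_1)$. For all but countably many $t>0$ the following holds. For all but countably many $s\in[0,1]$, the Neumann Laplacian on
\[
\{x>0,\ t\,a_s(x)<y<t\,b_s(x)\}
\]
has purely absolutely continuous spectrum in $(E_*,\infty)$.
\end{thm}

Taking $(s,t)$ near $(0,1)$, we see that an arbitrarily small deformation removes all embedded eigenvalues of any such horn.

\begin{cor}\label{c:wave}
Suppose that $E_*=0$, and let $\Omega$ be a horn for which the conclusion of Theorem \ref{t:intro1}(1) or of Theorem \ref{t:intro2} holds. Let $U(T)$ solve the Neumann wave equation on $\Omega$ with initial data $(f_1,f_2)\in H^1\times L^2$. If $\Omega$ has finite area, assume that $\int f_2=0$. Then, for every $R$,
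\[
\lim_{T\to\infty}\int_{\Omega\cap\{x<R\}}\big(|\nabla U(T)|^2+|\partial_TU(T)|^2\big)=0 .
\]
\end{cor}

Our proofs do not identify the exceptional parameters, so they do not decide the question for a prescribed value of $t$.

The continuous spectrum of Neumann horns was analyzed by Davies and Simon \cite{DS}. Jak\v si\'c \cite{Ja} extended their results to long-range horns, and Edward \cite{Ed} studied planar domains with horn-like ends. For horns which narrow so quickly that the spectrum is discrete, see \cite{JMS}. The instability of embedded eigenvalues under infinite-dimensional families of perturbations is known in other settings \cite{CdV,AHS}. On the other hand, special choices of parameters can produce embedded eigenvalues without symmetry, as in \cite{CDN} for strips.

The closest results concern the hyperbolic plane. Phillips and Sarnak \cite{PS} used Fermi's golden rule to dissolve cusp forms, and Wolpert \cite{Wo} and Judge \cite{Ju} followed eigenvalue branches along degenerating families, under assumptions on multiplicities. Hillairet and Judge \cite{HJ} proved unconditionally that all but countably many members of a one-parameter family of hyperbolic triangles have no embedded Neumann eigenvalue. Theorem \ref{t:intro1} is a Euclidean counterpart of their theorem, and we take our overall plan from them. Either the exceptional set is countable or there is an analytic branch of eigenvalues, and in the thin limit such a branch must approach a transverse threshold.

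Two steps are carried out differently. In a hyperbolic cusp the constant mode decouples exactly, which permits the use of a truncated operator with discrete spectrum. It does not decouple in a horn, and we use a semi-Fredholm problem on a weighted space instead. Also, the contradiction in \cite{HJ} comes from a delicate analysis of crossings of eigenvalue branches. We avoid crossings altogether by comparing two estimates for the boundary values of the eigenfunction on the end wall.

\subsection{Notation}
The following notation is introduced in Section \ref{s:horns}.
\begin{itemize}
\item $\omega_x$ is the cross section at $x$, and $\Omega(r,r')=\Omega\cap\{r<x<r'\}$.
\item $\langle f,g\rangle_x=\int_{\omega_x}fg\,dy$, and $|f|_x$ is the norm of $L^2(\omega_x)$. An unmarked norm $\|\cdot\|$ is that of $L^2(\Omega)$ or $L^2(0,\infty)$.
\item $e_j$ are the transverse modes, and $u_j=\langle u,e_j\rangle_x$, $p_j=\langle \partial_xu,e_j\rangle_x$.
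\item $\X$ is a space of exponentially decaying functions, and $L_E$ is the operator on it which corresponds to the eigenvalue equation.
\end{itemize}
The letter $C$ stands for constants which need not be the same at each occurrence.

\section{Spectral theory on horns}\label{s:horns}

In this section we fix one horn and one operator on it. We show that eigenfunctions with embedded eigenvalues decay rapidly, that the eigenvalue equation is semi-Fredholm on rapidly decaying functions, and that there is no singular continuous spectrum above $E_*$.

\subsection{Definitions and assumptions}
Let $\omega\subset\R^n$ be a bounded connected Lipschitz domain. Let $c\colon[0,\infty)\to\R^n$ and $h\colon[0,\infty)\to(0,\infty)$ be $C^2$, and put $\rho=nh'/2h$. Assume that
\begin{equation}\label{e:assume}
\lim_{x\to\infty}h=0,\qquad |c'|+|h'|=O(x^{-1-\delta}),\qquad c'',h''\in L^\infty,\qquad \rho'\in L^1 .
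\end{equation}
Then $\rho$ is bounded and has a limit $\rho_\infty$. Set $\rho_*=\sup|\rho|$ and $E_*=\rho_\infty^2$, and define
\[
\omega_x=c(x)+h(x)\omega,\qquad \Omega=\{(x,y):x>0,\ y\in\omega_x\}.
\]
Let $\Gamma\subset O(n)$ be a compact group, possibly trivial, which preserves $\omega$ and fixes every $c(x)$. \emph{All our function spaces on $\omega$ and $\Omega$ consist of $\Gamma$-invariant functions.}

Let $K_t=\operatorname{diag}(1,t^{-2}I_n)$. Consider a real symmetric matrix function $K$ and a real function $\theta$ on $\Omega$. We call $(K,\theta)$ \emph{admissible} if both are $\Gamma$-invariant, measurable, bounded and uniformly positive, and if
\[
|K-K_t|+|\theta-1|\le C(1+x)^{-1-\delta}
\]
for some $t>0$. Put
\[
B_E(u,v)=\int_\Omega\big(K\nabla u\cdot\nabla v-E\theta uv\big).
\]
Let $H$ be the self-adjoint operator on $L^2(\Omega,\theta\,dx\,dy)$ with form $B_0(u,\bar v)$ and form domain $H^1(\Omega)$. For $(K,\theta)=(K_t,1)$, it is unitarily equivalent to the Neumann Laplacian on $\Gamma$-invariant functions on $\{(x,ty):(x,y)\in\Omega\}$. We then denote it by $H_t$.

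We write $H^1_\loc$ for the functions which belong to $H^1(\Omega(0,R))$ for all $R$. Test functions are elements of $H^1(\Omega)$ with bounded support; they need not vanish on $\partial\Omega$. If $B_E(u,v)=\int Fv$ for all test functions, then taking $v=\chi(x)^2\bar u$ gives the Caccioppoli inequality
\begin{equation}\label{e:cacc}
\|\nabla u\|_{L^2(\Omega(r,r+1))}\le C\|u\|_{L^2(\Omega(r-1,r+2))}+C\|F\|_{L^2(\Omega(r-1,r+2))},
\end{equation}
with $C$ independent of $r$ and locally uniform in $E$.

\subsection{Transverse modes}
Let $\phi_0=|\omega|^{-1/2},\phi_1,\dots$ be a real orthonormal basis of $\Gamma$-invariant Neumann eigenfunctions of $\omega$, with eigenvalues $0=\sigma_0^2<\sigma_1^2\le\cdots$. Put
\[
z=\frac{y-c(x)}{h(x)},\qquad e_j=h^{-n/2}\phi_j(z),\qquad \beta=c'+h'z,\qquad m(x)=\sup_{\omega_x}|\beta| .
\]
The $e_j$ form an orthonormal basis of $L^2(\omega_x)$, and $m=O(x^{-1-\delta})$. The vector field $D=\partial_x+\beta\cdot\nabla_y$ is differentiation in $x$ at fixed $z$. Hence
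\begin{equation}\label{e:D}
De_j=-\rho e_j,\qquad \frac d{dx}\int_{\omega_x}f\,dy=\int_{\omega_x}(Df+2\rho f)\,dy .
\end{equation}
For $u\in H^1_\loc$ let $u_j=\langle u,e_j\rangle_x$ and $p_j=\langle\partial_xu,e_j\rangle_x$. Then
\begin{equation}\label{e:uj}
u_j'=\rho u_j+p_j+\langle\beta\cdot\nabla_yu,e_j\rangle_x,
\qquad
|u-u_0e_0|_x\le\sigma_1^{-1}h\,|\nabla_yu|_x .
\end{equation}

Suppose that $B_E(u,v)=\int(f_0v+f_1\cdot\nabla v)$ for all test functions, where $f=(f_0,f_1)$ is locally square integrable. A superscript $x$ will denote the first component of a vector. Put $P=\langle (K\nabla u-f_1)^x,e_0\rangle_x$. Taking $v=\chi(x)e_0$ and using \eqref{e:uj}, we obtain
\begin{equation}\label{e:zero}
u_0'=\rho u_0+P+g_1,\qquad P'=-\rho P-Eu_0+g_2,
\end{equation}
where
\[
g_1=\langle\beta\cdot\nabla_yu+\partial_xu-(K\nabla u)^x+f_1^x,e_0\rangle_x,\qquad
g_2=-\langle E(\theta-1)u+f_0,e_0\rangle_x .
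\]
In particular,
\begin{equation}\label{e:g}
|g_1|+|g_2|\le C(1+x)^{-1-\delta}\big(|u|_x+|\nabla u|_x\big)+C|f|_x .
\end{equation}
If $(K,\theta)=(K_t,1)$ and $f=0$, then $P=p_0$, $g_2=0$ and $|g_1|\le m|\nabla_yu|_x$.

For $E>0$, write \eqref{e:zero} as a system for $(u_0,P/\sqrt E)$. The symmetric part of its coefficient matrix is $\operatorname{diag}(\rho,-\rho)$. Its homogeneous propagator $\mathcal T$ therefore satisfies
\begin{equation}\label{e:prop}
\|\mathcal T(x,x')\|\le e^{\rho_*|x-x'|}\qquad\text{for all }E>0 .
\end{equation}

\begin{rmk}\label{r:spec}
Let $E=E_*+\xi^2$ and $u=\chi(x/R)e^{i\xi x}e_0$, where $0\ne\chi\in C_c^\infty((1,2))$. Using \eqref{e:uj} for $v$, and the limits $\rho\to\rho_\infty$ and $m\to0$, an integration by parts gives $|B_E(u,v)|\le o(1)\|u\|\,\|v\|_{H^1}$ as $R\to\infty$. Hence $[E_*,\infty)$ is contained in the spectrum of $H$.
\end{rmk}

\subsection{A weighted estimate}
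Fix $A=\rho_*+1$, and let
\[
\X=e^{-Ax}H^1(\Omega),\qquad \Y=e^{Ax}H^1(\Omega),\qquad L_E\colon\X\to\Y^*,\quad L_Eu=B_E(u,\cdot).
\]
Test functions are dense in $\Y$. Thus $\ker L_E$ consists of the eigenfunctions of $H$ with eigenvalue $E$ which lie in $\X$.

\begin{lemma}\label{l:fred}
For $E>0$, the operator $L_E$ has finite-dimensional kernel and closed range. If $(K,\theta)=(K_t,1)$ and $u\in\ker L_E$, then for all $R\ge0$
\begin{equation}\label{e:tail}
\|e^{Ax}u\|_{L^2(\Omega(R,\infty))}\le\eta(R)\|e^{Ax}\nabla_yu\|,\qquad
\eta(R)=\sup_{x\ge R}m+\sigma_1^{-1}\sup_{x\ge R}h .
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in\X$. By the Riesz theorem, $L_Eu$ is represented by a pair $f$ as above with $\|e^{Ax}f\|\le C\|L_Eu\|$. Since $e^{Ax}u_0$ and $e^{Ax}P$ are in $L^2$, \eqref{e:prop} allows us to integrate \eqref{e:zero} from infinity. This gives
\[
|u_0(x)|\le\int_x^\infty e^{\rho_*(x'-x)}\big(|g_1|+E^{-1/2}|g_2|\big)\,dx' .
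\]
Young's inequality and the second part of \eqref{e:uj} now yield
\[
\|e^{Ax}u\|_{L^2(\Omega(R,\infty))}\le\big\|e^{Ax}(|g_1|+E^{-1/2}|g_2|)\big\|_{L^2(R,\infty)}+\sigma_1^{-1}\sup_{x\ge R}h\,\|e^{Ax}\nabla_yu\| .
\]
This proves \eqref{e:tail}. In general, \eqref{e:g} bounds the right side by $o(1)\|u\|_\X+C\|L_Eu\|$ as $R\to\infty$.

Testing the equation with $e^{2Ax}\bar u\in\Y$, as in Agmon's method \cite{Ag}, gives $\|u\|_\X\le C\|e^{Ax}u\|+C\|L_Eu\|$. Hence, for $R$ large,
\[
\|u\|_\X\le C\|L_Eu\|+C\|u\|_{L^2(\Omega(0,R))} .
\]
The restriction map $\X\to L^2(\Omega(0,R))$ is compact, and the first assertion follows.
\end{proof}

\subsection{Embedded eigenvalues and singular spectrum}

\begin{lemma}\label{l:decay}
Every eigenfunction of $H$ with eigenvalue greater than $E_*$ belongs to $\X$. Moreover, $H$ has no singular continuous spectrum in $(E_*,\infty)$.
\end{lemma}

\begin{proof}
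Fix $E_0>E_*$, and let $E$ be close to $E_0$ with $\Im E\ge0$. For large $x$ we can take $\kappa=(E-\rho^2)^{1/2}$ with $\Re\kappa\ge1/C$ and $\Im\kappa\ge0$. Let $u\in H^1_\loc$ solve the homogeneous equation for large $x$, and put
\[
a_\pm=P+(\rho\pm i\kappa)u_0,\qquad
N(R)=\sup_{r\ge R}\Big(\|u\|_{H^1(\Omega(r,r+1))}+|a_+(r)|+|a_-(r)|\Big).
\]
Then $|a_+|+|a_-|$ is comparable to $|u_0|+|P|$. We assume that $N(R)$ is finite, and write $\epsilon(R)$ for various quantities which tend to zero as $R\to\infty$, uniformly in $u$ and $E$. By \eqref{e:zero} and \eqref{e:g},
\begin{equation}\label{e:apm}
a_\pm'=\pm i\kappa a_\pm+O\big(|\rho'u_0|+|g_1|+|g_2|\big),\qquad
\int_R^\infty\big(|\rho'u_0|+|g_1|+|g_2|\big)\le\epsilon(R)N(R).
\end{equation}
By \eqref{e:cacc} and \eqref{e:uj},
\begin{equation}\label{e:N}
N(R+1)\le C\sup_{x\ge R}\big(|a_+|+|a_-|\big)+\epsilon(R)N(R).
\end{equation}

Suppose first that $E$ is real and that $\liminf_{x\to\infty}(|a_+|+|a_-|)=0$. Then \eqref{e:apm} gives $|a_\pm(x)|\le\epsilon(x)N(x)$, and so $N(R+1)\le\epsilon(R)N(R)$. Thus $N$ decays faster than any exponential, and $u\in\X$. This applies to eigenfunctions, because for these \eqref{e:zero} shows that $u_0,P\in H^1(0,\infty)$.

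Next suppose that $E_0$ is not an eigenvalue. Let $F\in L^2$ have bounded support, and let $u=(H-E)^{-1}F$ with $\Im E>0$. Again $u_0,P\in H^1(0,\infty)$. We integrate the equation for $a_-$ from infinity and the equation for $a_+$ from $R$. Since $\Im\kappa\ge0$,
\[
|a_-(x)|\le\epsilon(x)N(x),\qquad |a_+(x)|\le|a_+(R)|+\epsilon(R)N(R),\qquad x\ge R .
\]
By \eqref{e:zero}, the values of $a_\pm$ on $[R,R+1]$ are bounded by $C\|u\|_{H^1(\Omega(0,R+2))}$. Hence, for a fixed large $R$, \eqref{e:N} gives
\begin{equation}\label{e:lap}
N(R)\le C\|u\|_{H^1(\Omega(0,R+2))}.
\end{equation}

We claim that the right side of \eqref{e:lap} stays bounded as $E\to E_0$. If not, divide $u$ by this norm and pass to a subsequence. By \eqref{e:lap}, Rellich's compactness theorem and \eqref{e:cacc}, the normalized functions converge in $H^1_\loc$. The limit, again called $u$, is a nonzero solution of $B_{E_0}(u,\cdot)=0$ with $N(R)<\infty$ and $a_-\to0$ at infinity.

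Testing with $\chi(x)\bar u$ and taking imaginary parts shows that $\Im\langle(K\nabla u)^x,\bar u\rangle_x=0$ for almost every $x$. By \eqref{e:uj}, it follows that $|\Im(P\bar u_0)|\le Ch|\nabla u|_x^2$. Since
\[
|a_+|^2-|a_-|^2=4\kappa\Im(P\bar u_0),
\]
we get $\liminf|a_+|=0$. The first part of the proof gives $u\in\X$, so $E_0$ is an eigenvalue. This contradiction proves the claim.

The singular part of a spectral measure is carried by the points at which the imaginary part of its Borel transform tends to infinity. For the spectral measure of $F$, we have shown that all such points in $(E_*,\infty)$ are eigenvalues. These are countable, and the functions $F$ are dense.
\end{proof}

\section{Absence of embedded eigenvalues}\label{s:main}

\subsection{Statement of Theorem \ref{t:main}}
Define
\begin{equation}\label{e:gamma}
\gamma_j=\int_\omega\Big(c'(0)\cdot z+\tfrac12h'(0)|z|^2\Big)\phi_j(z)\,dz .
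\end{equation}
By an \emph{analytic family} we mean a real analytic map $\tau\mapsto(K^\tau,\theta^\tau)$ from an open interval $I$ into $L^\infty(\Omega)$, all of whose values are admissible.

\begin{thm}\label{t:main}
Assume \eqref{e:assume}, and that $h'<0$ on $[0,\infty)$. Assume also that the $\sigma_j$ are distinct and that $\gamma_j\ne0$ for all $j\ge1$. Then there is a countable set $\Sigma\subset(0,\infty)$ such that the following hold for $t\notin\Sigma$.
\begin{enumerate}
\item The spectrum of $H_t$ in $(E_*,\infty)$ is purely absolutely continuous.
\item In any analytic family which passes through $(K_t,1)$, the spectrum in $(E_*,\infty)$ is purely absolutely continuous for all but countably many values of the parameter.
\end{enumerate}
\end{thm}

\subsection{Reduction to Propositions \ref{p:branch} and \ref{p:thin}}
For an analytic family, let $L_{\tau,E}$ be the corresponding operators, and put
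\[
Z=\{(\tau,E)\in I\times(0,\infty):\ker L_{\tau,E}\ne0\}.
\]

\begin{prop}\label{p:branch}
If the projection of $Z$ to $I$ is uncountable, then $Z$ contains the graph of a real analytic function $E\colon I\to(0,\infty)$. For each $\tau$ there is a real $u\in\ker L_{\tau,E(\tau)}$ with $\int\theta^\tau u^2=1$ such that
\begin{equation}\label{e:hf}
E'(\tau)=\int_\Omega\big(\partial_\tau K^\tau\,\nabla u\cdot\nabla u-E(\tau)\,\partial_\tau\theta^\tau\,u^2\big).
\end{equation}
\end{prop}

\begin{prop}\label{p:thin}
Under the hypotheses of Theorem \ref{t:main}, there is no sequence of triples $(t,E,u)$, with $u\in\X$ real and $H_tu=Eu$, $E>0$, along which
\begin{equation}\label{e:seq}
t\to0,\qquad \|u\|=1,\qquad t^2E\text{ is bounded},\qquad \|t\partial_xu\|\to0 .
\end{equation}
\end{prop}

We prove these in Sections \ref{s:branch} and \ref{s:thin}. First we deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{t:main}]
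Consider the analytic family $(K_t,1)$, $t\in(0,\infty)$, and let $\Sigma$ be the projection of its set $Z$. Suppose that $\Sigma$ is uncountable. Let $E(t)$ be given by Proposition \ref{p:branch}, and put $\mu(t)=t^2E(t)>0$. We have
\[
E=\|\partial_xu\|^2+t^{-2}\|\nabla_yu\|^2,\qquad E'=-2t^{-3}\|\nabla_yu\|^2,
\]
and therefore
\[
t\mu'(t)=2\|t\partial_xu\|^2 .
\]
Thus $\mu$ is nondecreasing, so it is bounded on $(0,1]$ and $\int_0^1\mu'(t)\,dt<\infty$. It follows that $t\mu'(t)\to0$ along a sequence $t\to0$. This contradicts Proposition \ref{p:thin}. So $\Sigma$ is countable, and Lemma \ref{l:decay} gives (1).

Now take an analytic family through $(K_t,1)$, where $t\notin\Sigma$. Its set $Z$ has no point above the corresponding parameter value, so $Z$ contains no graph over $I$. By Proposition \ref{p:branch} the projection of $Z$ is countable, and Lemma \ref{l:decay} gives (2).
\end{proof}

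\subsection{Continuation of eigenvalues}\label{s:branch}
Since the eigenvalues are not isolated in the spectrum, the perturbation theory of \cite{Ka} does not apply directly. We use a Lyapunov--Schmidt reduction and Puiseux series; compare \cite{Ho}.

\begin{proof}[Proof of Proposition \ref{p:branch}]
We work with real Hilbert spaces, and complexify them when the parameters are complex. The operator $L=L_{\tau,E}$ depends analytically on $(\tau,E)$ in norm. If $(\tau,E)\notin Z$, then $L$ is bounded below by Lemma \ref{l:fred}. Hence $Z$ is closed in $I\times(0,\infty)$.

Fix $(\tau_0,E_0)\in Z$. Let $\mathcal N=\ker L_{\tau_0,E_0}$, and let $\Pi$ be the orthogonal projection onto the closed range of $L_{\tau_0,E_0}$. Near $(\tau_0,E_0)$, the operator $\Pi L$ maps $\mathcal N^\perp$ isomorphically onto this range. For $\nu\in\mathcal N$ define
\[
J\nu=\nu-(\Pi L|_{\mathcal N^\perp})^{-1}\Pi L\nu,\qquad M\nu=(1-\Pi)LJ\nu .
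\]
Both maps are analytic, $J$ is injective, and $\ker L=J\ker M$. Since $\dim \mathcal N<\infty$, the set $Z$ is locally the zero set of the real analytic function $\Delta=\det(M^*M)$. A self-adjoint operator on a separable space has only countably many eigenvalues, so $\Delta(\tau_0,\cdot)\not\equiv0$.

By the Weierstrass preparation theorem and Puiseux's theorem, near $(\tau_0,E_0)$ the set $Z$ consists of that point and finitely many arcs
\[
\tau=\tau_0\pm s^p,\qquad E=\mathcal E(s),\qquad 0<s<s_0 .
\]
Here $p$ is a positive integer, and $\mathcal E$ is real analytic near $0$ with $\mathcal E(0)=E_0$.

Along such an arc, $M^*M$ is an analytic matrix function of $s$ whose determinant vanishes identically. It has a null vector over the field of real meromorphic germs. Multiplying by a power of $s$, we obtain a real analytic null vector $\nu(s)$ with $\nu(0)\ne0$. Then $M\nu(s)=0$ for real $s$, and hence for small complex $s$. So $u(s)=J\nu(s)$ lies in $\ker L$ for small complex $s$, and $u(0)$ is real and nonzero.

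Let $\zeta^p=1$. The parameters $s$ and $\zeta s$ give the same $\tau$. Since $\X\subset\Y$ and the bilinear forms are symmetric,
\[
\big(\mathcal E(s)-\mathcal E(\zeta s)\big)\int_\Omega\theta^\tau u(s)\,u(\zeta s)=0 .
\]
The integral is positive at $s=0$, so $\mathcal E(\zeta s)=\mathcal E(s)$. Therefore $\mathcal E$ is an analytic function $E(\tau)$ of $\tau$. The identity $\Delta(\tau,E(\tau))=0$ then holds on both sides of $\tau_0$.

We have shown that each point of $Z$ either is isolated, or has a neighborhood in which $Z$ is a finite union of analytic graphs through that point. There are only countably many isolated points. Our hypothesis thus provides an analytic graph in $Z$, which we extend to a maximal open interval $I'\subset I$.

At any $\tau_1\in I'$, the construction above with $p=1$ gives an analytic null vector $u(\tau)$ with $u(\tau_1)\ne0$. Differentiating the identity $(L_{\tau,E(\tau)}u(\tau))(u(\tau_1))=0$ at $\tau_1$, and using symmetry, proves \eqref{e:hf}.

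By \eqref{e:hf} we have $|E'|\le CE$, with $C$ uniform on compact subsets of $I$. If $I'$ had an endpoint in $I$, then $E$ would have a finite positive limit there. The limit point would belong to $Z$, and the local description of $Z$ at that point would extend the graph. Hence $I'=I$.
\end{proof}

\subsection{The thin limit}\label{s:thin}
We now prove Proposition \ref{p:thin}. Suppose that a sequence satisfying \eqref{e:seq} exists. We suppress its index, and put $\mu=t^2E$. After passing to a subsequence, $\mu\to\mu_0$. Throughout this subsection, limits are taken along the sequence and constants are independent of the index.

\begin{lemma}\label{l:uniform}
We have $\mu_0>0$, and
\begin{equation}\label{e:uniform}
\|e^{Ax}u\|+\|e^{Ax}\nabla_yu\|+\|e^{Ax}t\partial_xu\|\le C .
\end{equation}
\end{lemma}

\begin{proof}
Testing the equation with $e^{2Ax}u$ gives
\begin{equation}\label{e:agmon}
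t^2\|\partial_x(e^{Ax}u)\|^2+\|e^{Ax}\nabla_yu\|^2=(\mu+t^2A^2)\|e^{Ax}u\|^2 .
\end{equation}
With \eqref{e:tail} for $R=0$, this implies $1\le\eta(0)^2(\mu+t^2A^2)$. So $\mu_0>0$.

Now fix $R$ so large that $\eta(R)^2(\mu+t^2A^2)\le1/4$ along the sequence. Then \eqref{e:tail} and \eqref{e:agmon} give $\|e^{Ax}u\|\le e^{AR}+\frac12\|e^{Ax}u\|$. The remaining bounds follow from \eqref{e:agmon}.
\end{proof}

The next lemma shows that exactly one transverse mode becomes large on the end wall.

\begin{lemma}\label{l:large}
Along a subsequence, there is $k\ge1$ such that
\[
|u_k(0)|\to\infty,\qquad \sum_{j\ne k}u_j(0)^2\le C .
\]
\end{lemma}

\begin{proof}
Put $V_j=\sigma_j^2/h^2$ and $v_j=tp_j$. Test the equation with $\chi(x)e_j$, allowing $\chi(0)\ne0$. Together with \eqref{e:D} and \eqref{e:uj}, this gives
\begin{equation}\label{e:modes}
tu_j'=v_j+tr_j,\qquad tv_j'=(V_j-\mu)u_j-ts_j,\qquad v_j(0)=0,
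\end{equation}
where
\[
r_j=\rho u_j+\langle\beta\cdot\nabla_yu,e_j\rangle_x,\qquad
s_j=\rho v_j+\langle t\partial_xu,\beta\cdot\nabla_ye_j\rangle_x .
\]
The vector fields $h\sigma_j^{-1}\nabla_ye_j$, $j\ge1$, are orthonormal on $\omega_x$. By Bessel's inequality, for each fixed $R$,
\begin{equation}\label{e:bessel}
\sum_j\big(\|u_j\|^2+\|r_j\|^2\big)\le C,\qquad
\sum_j\Big(\|v_j\|^2+\frac{\|s_j\|_{L^2(0,R)}^2}{1+\sigma_j^2}\Big)\le C_R\|t\partial_xu\|^2\to0 .
\end{equation}

Consider the energy $\mathcal F_j=v_j^2+(\mu-V_j)u_j^2$. The terms of order $1/t$ in its derivative cancel, and
\[
\mathcal F_j'=-V_j'u_j^2-2v_js_j+2(\mu-V_j)u_jr_j .
\]
Hence, for $\chi\in C^1_c([0,\infty))$,
\begin{equation}\label{e:energy}
\chi(0)\big(\mu-V_j(0)\big)u_j(0)^2=\int\chi V_j'u_j^2-\int\chi'\mathcal F_j+2\int\chi\big(v_js_j-(\mu-V_j)u_jr_j\big).
\end{equation}

Fix $j$. Let $\chi\ge0$ and $q=\chi\,(V_j-\mu)$. We multiply the second equation in \eqref{e:modes} by $qu_j$ and integrate by parts, obtaining
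\[
\int\chi(V_j-\mu)^2u_j^2=-\int v_j\big(tq'u_j+qv_j+tqr_j\big)+t\int qu_js_j .
\]
The right side tends to zero by \eqref{e:bessel}. Thus
\begin{equation}\label{e:conc}
(V_j-\mu)u_j\to0\quad\text{in }L^2(0,R)\text{ for every }R .
\end{equation}
For fixed $j$, then, \eqref{e:energy} becomes
\begin{equation}\label{e:virial}
\chi(0)\big(\mu-V_j(0)\big)u_j(0)^2=\int\chi V_j'u_j^2+o(1).
\end{equation}

By \eqref{e:uniform}, the mass of $u$ in $\{x>R\}$ is at most $Ce^{-2AR}$. Also
\[
\sum_j\sigma_j^2\|u_j\|^2\le h(0)^2\|\nabla_yu\|^2\le C .
\]
Since $\|u\|=1$, there are $k$, $R$ and $c_0>0$ such that $\int_0^Ru_k^2\ge c_0$ along a subsequence. We have $k\ne0$ by \eqref{e:conc}, because $V_0=0$ and $\mu_0>0$. Since $h'<0$, it follows that $V_k'>0$ on $[0,\infty)$.

Applying \eqref{e:virial} with $\chi\ge0$ and $\chi(0)=0$ shows that $u_k\to0$ in $L^2(r,R)$ for every $r>0$. If $\mu_0\ne V_k(0)$, then \eqref{e:conc} would also give $u_k\to0$ in $L^2(0,r)$ for small $r$, which is impossible. So $\mu_0=V_k(0)$.

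Now apply \eqref{e:virial} with $\chi\ge0$ and $\chi=1$ on $[0,R]$. This gives
\[
\big(\mu-V_k(0)\big)u_k(0)^2\ge c_0\min_{[0,R]}V_k'+o(1).
\]
Since $\mu-V_k(0)\to0$, we conclude that $|u_k(0)|\to\infty$.

Finally, the $\sigma_j$ are distinct and tend to infinity. Far enough along the sequence, therefore, $|\mu-V_j(0)|\ge(1+\sigma_j^2)/C$ for all $j\ne k$. Take a fixed $\chi$ with $\chi(0)=1$ and support in $[0,1]$. On that interval $V_j+|V_j'|\le C\sigma_j^2$, so \eqref{e:energy} gives
\[
u_j(0)^2\le C\int_0^1\Big(u_j^2+r_j^2+v_j^2+\frac{s_j^2}{1+\sigma_j^2}\Big),\qquad j\ne k .
\]
We sum over $j$ and use \eqref{e:bessel}.
\end{proof}

The last lemma uses the fact that $u$ sends no wave to infinity. It plays the role of Fermi's golden rule: we pair $u$ with the wave carried by the constant mode. The identities involved are exact.

\begin{lemma}\label{l:radiation}
We have $\big|\sum_j\gamma_ju_j(0)\big|\le C$.
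\end{lemma}

\begin{proof}
Let $w$ solve
\[
w''+2\rho w'+Ew=0,\qquad w(0)=1,\quad w'(0)=0 .
\]
The pair $h^{n/2}(w,w')$ solves the homogeneous form of \eqref{e:zero}. By \eqref{e:prop},
\begin{equation}\label{e:w}
h^{n/2}\big(|w|+E^{-1/2}|w'|\big)\le Ce^{\rho_*x}.
\end{equation}
Put $S(x)=\int_{\omega_x}\beta\cdot\nabla_yu\,dy$ and $W=h^{n/2}(w'u_0-wp_0)$. By \eqref{e:zero} we have $W'=|\omega|^{-1/2}w'S$, and $W(0)=0$ because $p_0(0)=0$. Both $W$ and $W'$ are integrable, since $u\in\X$. Hence
\begin{equation}\label{e:norad}
\int_0^\infty w'S\,dx=0 .
\end{equation}

To convert \eqref{e:norad} into information at $x=0$, introduce the $\Gamma$-invariant function
\[
\psi=h\,\big(c'\cdot z+\tfrac12h'|z|^2\big),\qquad\text{for which}\quad\nabla_y\psi=\beta .
\]
By \eqref{e:assume}, the functions $\psi$, $D\psi$ and $\partial_x\psi$ are bounded. Put $Q=\langle\partial_xu,\psi\rangle_x$ and $\Psi=\langle u,\psi\rangle_x$. Testing the equation with $\chi(x)\psi$ gives
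\[
Q'=\langle\partial_xu,\partial_x\psi\rangle_x+t^{-2}S-E\Psi,
\]
and \eqref{e:D} gives
\[
\Psi'=Q+\langle\beta\cdot\nabla_yu,\psi\rangle_x+\langle u,D\psi+2\rho\psi\rangle_x .
\]
Combining these with the equation for $w$, we find
\begin{multline*}
(w'Q+Ew\Psi)'=t^{-2}w'S+w'\langle\partial_xu,\partial_x\psi-2\rho\psi\rangle_x\\
+Ew\big(\langle\beta\cdot\nabla_yu,\psi\rangle_x+\langle u,D\psi+2\rho\psi\rangle_x\big).
\end{multline*}
Every term on the right is integrable, and so is $w'Q+Ew\Psi$. The latter equals $E\Psi(0)$ at $x=0$. We integrate over $(0,\infty)$, use \eqref{e:norad} to remove the first term, and divide by $E$. By \eqref{e:w} and the identity $|\omega_x|=h^n|\omega|$,
\[
|\Psi(0)|\le C\int_0^\infty e^{\rho_*x}\big(E^{-1/2}|\partial_xu|_x+|\nabla_yu|_x+|u|_x\big)\,dx .
\]
Here $E^{-1/2}=t\mu^{-1/2}\le Ct$ and $A=\rho_*+1$. The right side is therefore bounded, by \eqref{e:uniform} and the Cauchy--Schwarz inequality. Finally, Parseval's identity on $\omega_0$ gives $\Psi(0)=h(0)^{1+n/2}\sum_j\gamma_ju_j(0)$.
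\end{proof}

\begin{proof}[Proof of Proposition \ref{p:thin}]
Since $\sum\gamma_j^2<\infty$, Lemma \ref{l:large} shows that
\[
\sum_j\gamma_ju_j(0)=\gamma_ku_k(0)+O(1).
\]
This is unbounded, because $\gamma_k\ne0$ and $|u_k(0)|\to\infty$. That contradicts Lemma \ref{l:radiation}.
\end{proof}

\subsection{Proofs of the results of the introduction}
For $j\ge1$, we apply Green's formula twice in \eqref{e:gamma} and use $\int_\omega\phi_j=0$. This gives
\begin{equation}\label{e:gammab}
\gamma_j=\sigma_j^{-2}\int_{\partial\omega}\big(c'(0)+h'(0)z\big)\cdot\mathbf n\;\phi_j\,dS,
\end{equation}
where $\mathbf n$ is the outward unit normal.

\begin{proof}[Proof of Theorem \ref{t:intro1}]
Take $n=1$, $\omega=(-\frac12,\frac12)$ and $c=(a+b)/2$. For trivial $\Gamma$ we have $\sigma_j=j\pi$ and $\phi_j=\sqrt2\cos j\pi(z+\frac12)$ for $j\ge1$. By \eqref{e:gammab},
\[
\gamma_j=\sqrt2\,(j\pi)^{-2}\big((-1)^jb'(0)-a'(0)\big).
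\]
For even $j$ this is nonzero because $h'(0)<0$. For odd $j$ it is nonzero exactly when $a'(0)+b'(0)\ne0$. So Theorem \ref{t:main} gives (1).

If $a=-b$, take $\Gamma=\{\pm1\}$. Only the modes with even $j$ remain, and we obtain (2).
\end{proof}

For the horns of Section \ref{s:rev}, take $\omega$ to be the unit ball, $c=0$ and $\Gamma=O(n)$. The radial Neumann eigenvalues are simple. By uniqueness for the radial ordinary differential equation, the radial eigenfunctions do not vanish on $\partial\omega$. Hence $\gamma_j\ne0$ by \eqref{e:gammab}, and Theorem \ref{t:main} applies.

\begin{proof}[Proof of Theorem \ref{t:intro2}]
Let $c_s=(a_s+b_s)/2$ and $h_s=b_s-a_s$. Then $h_s>0$ for $s$ in an open interval containing $[0,1]$. Let $\Omega$ be the horn with profile $(a_1,b_1)$, and pull back the Neumann form and the measure by the map
\[
\big(x,\,c_1(x)+h_1(x)z\big)\longmapsto\big(x,\,t\,(c_s(x)+h_s(x)z)\big).
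\]
After dividing both by $t$, we get an analytic family with parameter $s$. It equals $(K_t,1)$ for large $x$, and it equals $(K_t,1)$ everywhere when $s=1$. Now apply Theorem \ref{t:main}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:wave}]
Let $H$ be the Neumann Laplacian on $\Omega$. Its kernel consists of constants, and its spectrum on $(0,\infty)$ is absolutely continuous. A constant added to $f_1$ does not affect the energy, and $f_2$ is orthogonal to the kernel. By conservation of energy and approximation in the energy norm, we may assume that $f_1$ and $f_2$ have compact spectral support in $(0,\infty)$.

Then $U(T)$ and $\partial_TU(T)$ are bounded in the domain of $H$. They tend weakly to zero by the Riemann--Lebesgue lemma. By Rellich's compactness theorem and \eqref{e:cacc}, they tend to zero in $H^1(\Omega(0,R))$.
\end{proof}

\begin{thebibliography}{AHS}

\bibitem[Ag]{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

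\bibitem[AHS]{AHS} S. Agmon, I. Herbst and E. Skibsted, Perturbation of embedded eigenvalues in the generalized $N$-body problem, \emph{Comm. Math. Phys.} 122 (1989), 411--438.

\bibitem[CDN]{CDN} G. Cardone, T. Durante and S. A. Nazarov, Embedded eigenvalues of the Neumann problem in a strip with a box-shaped perturbation, \emph{J. Math. Pures Appl.} 112 (2018), 1--40.

\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, Pseudo-laplaciens II, \emph{Ann. Inst. Fourier} 33 (1983), 87--113.

\bibitem[DS]{DS} E. B. Davies and B. Simon, Spectral properties of Neumann Laplacian of horns, \emph{Geom. Funct. Anal.} 2 (1992), 105--117.

\bibitem[Ed]{Ed} J. Edward, Spectral theory for the Neumann Laplacian on planar domains with horn-like ends, \emph{Canad. J. Math.} 49 (1997), 232--262.

\bibitem[ELV]{ELV} D. V. Evans, M. Levitin and D. Vassiliev, Existence theorems for trapped modes, \emph{J. Fluid Mech.} 261 (1994), 21--31.

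\bibitem[HJ]{HJ} L. Hillairet and C. Judge, Hyperbolic triangles without embedded eigenvalues, \emph{Ann. of Math.} 187 (2018), 301--377.

\bibitem[Ho]{Ho} J. S. Howland, Puiseux series for resonances at an embedded eigenvalue, \emph{Pacific J. Math.} 55 (1974), 157--176.

\bibitem[Ja]{Ja} V. Jak\v si\'c, On the spectrum of the Neumann Laplacian of long-range horns: a note on the Davies--Simon theorem, \emph{Proc. Amer. Math. Soc.} 119 (1993), 663--669.

\bibitem[JMS]{JMS} V. Jak\v si\'c, S. Mol\v canov and B. Simon, Eigenvalue asymptotics of the Neumann Laplacian of regions and manifolds with cusps, \emph{J. Funct. Anal.} 106 (1992), 59--79.

\bibitem[Ju]{Ju} C. Judge, On the existence of Maass cusp forms on hyperbolic surfaces with cone points, \emph{J. Amer. Math. Soc.} 8 (1995), 715--759.

\bibitem[Ka]{Ka} T. Kato, \emph{Perturbation theory for linear operators}, second edition, Springer, 1976.

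\bibitem[PS]{PS} R. S. Phillips and P. Sarnak, On cusp forms for co-finite subgroups of $PSL(2,\R)$, \emph{Invent. Math.} 80 (1985), 339--364.

\bibitem[Wo]{Wo} S. A. Wolpert, Disappearance of cusp forms in special families, \emph{Ann. of Math.} 139 (1994), 239--291.

\end{thebibliography}

\end{document}
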